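# The allowed range of the $\mathcal R^4$ coefficient in the supergravity S-matrix bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The S-matrix bootstrap for maximal supergravity asks which values of the leading Wilson coefficient $\alpha$ are compatible with analyticity, crossing and unitarity. Numerical extrapolations place a lower bound just below the string theory minimum, at $\alpha\approx0.114$ in ten dimensions, while the proven bound is $\alpha\ge0$. We solve this problem in dimensions $7\le d\le11$, with the graviton pole and the exact one-loop term included and with unitarity imposed at all energies and spins. The allowed set is exactly $\alpha>0$ for $d=9,10,11$, and it is the whole real line for $d=7,8$. The reason is that, for massless particles, analyticity leaves the amplitude essentially free in the interior of the physical region. We also prove that one extra condition, on the unphysical part of the fixed-$t$ cut, restores a strictly positive bound for $d\ge9$.

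## I. Introduction

Dispersion relations have long been used to turn unitarity into inequalities for low energy couplings. The classic inequalities use only the positivity of the total cross section [2]. The modern S-matrix bootstrap aims for more, by searching among all analytic and crossing symmetric amplitudes that obey the full non-linear unitarity condition [3].

Among the results surveyed in the white paper [1], one of the most striking concerns gravity. In maximal supergravity the search appears to give a positive minimum for the first curvature correction, very near the smallest value found in string theory [4]. This suggests that general principles leave little room for anything else. The result is numerical, however, and [1] singles out a dual bootstrap for massless particles as the most pressing need.

Here we determine the allowed set analytically. We find that the bootstrap conditions give nothing beyond forward positivity. Section II states the problem and the theorem, and Secs. III and IV contain the proof. Section V shows what has to be added to obtain a positive bound.

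## II. State of the art

### A. The supergravity problem

Let $7\le d\le11$, and set $n=d-2$, $\gamma=(d-8)/2$ and $\kappa=8\pi G_N=\frac12(2\pi)^{d-3}\ell_P^{\,n}$. Supersymmetry reduces two-to-two scattering to one symmetric function $A(s,t,u)$ with $s+t+u=0$. Unitarity becomes ordinary unitarity for $T=s^4A$ [4].

In the physical region write $t=-s\xi$ and $\omega=\xi(1-\xi)$. For even $\ell$ the partial waves are $S_\ell=1+if_\ell[A]$, with

$$f_\ell[g]=\mathcal N s^{n/2+3}\langle g\rangle_\ell,\qquad \langle g\rangle_\ell=\int_0^1 d\xi\,\omega^{n/2-1}P_\ell(1-2\xi)\,g .\tag{1}$$

Here $\mathcal N^{-1}=4(4\pi)^{n/2}\Gamma(n/2)$, and $P_\ell=P^{(n)}_\ell$ is the Gegenbauer polynomial of index $(n-1)/2$ with $P_\ell(1)=1$.

The domain of maximal analyticity is $\Omega=\{s,t,u\notin[0,\infty)\}$. On it we use

$$x=\sqrt{-s},\qquad y=\sqrt{-t},\qquad z=\sqrt{-u},\qquad E=x+y+z .$$

Put $A_{\rm tree}=\kappa/(stu)$ and $B=A-A_{\rm tree}$. We call $A$ *admissible* if it has the following properties.

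**(A1)** $B$ is holomorphic in $\Omega$, symmetric, and real analytic. Outside any neighborhood of the origin it is bounded, and it is continuous up to the boundary as a function of $x,y,z$.

**(A2)** As $E\to0$, for some $\gamma_*>\max(0,\gamma)$,
$$B=\kappa\alpha\ell_P^6+\kappa^2L(s,t,u)+O(|E|^{2\gamma_*}).\tag{2}$$

**(A3)** As $|s|\to\infty$, $B\to0$ at $t=0$, and $s^2A\to0$ locally uniformly for $t<0$.

**(A4)** For all $s>0$ and all even $\ell$,
$$2\,{\rm Im}f_\ell[A]\ge|f_\ell[A]|^2.\tag{3}$$

The function $L$ is the one-loop supergravity amplitude, a sum of three scalar boxes [8]. It obeys

$$2\,{\rm Im}f_\ell[\kappa^2L]=f_\ell[A_{\rm tree}]^2 .\tag{4}$$

In $d=8$ it contains a logarithm, whose scale in (2) is $\ell_P$. These are the conditions studied in [4–7]. We have added the one-loop term in every dimension, which only makes the problem more restrictive.

### B. Primal and dual bounds

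For $d\ge9$ the forward dispersion relation gives [4,5]

$$\kappa\alpha\ell_P^6=\frac2\pi\int_0^\infty\frac{ds}{s}\,{\rm Im}\,B(s,t=0).\tag{5}$$

The integrand is non-negative by (3), and it is non-zero at small $s$ by (2). Hence $\alpha>0$. This is the best dual bound we know of. For $d\le8$ the sum rule needs a subtraction and has no definite sign [6].

The primal estimates come from a truncated ansatz followed by an extrapolation. In ten dimensions they have moved from $0.13\pm0.02$ [4] to $0.124\pm0.003$ [5] and then to $0.114\pm0.003$ [6]. The dependence on the truncation is also explored in [7]. The first two rows below are taken from [6].

| $d$ | 11 | 10 | 9 | 8 | 7 |
|---|---|---|---|---|---|
| string theory minimum | 0.1028 | 0.1389 | 0.2418 | 0.2381 | −0.1485 |
| extrapolated bootstrap minimum | 0.083(4) | 0.114(3) | 0.2123(11) | 0.2040(5) | −0.1921(5) |
| infimum under (A1)–(A4) | 0 | 0 | 0 | −∞ | −∞ |

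The last row is our main result.

**Theorem.** *The set of values of $\alpha$ taken by admissible amplitudes is $(0,\infty)$ for $d=9,10,11$, and is $\mathbb R$ for $d=7,8$.*

In particular, no dual functional based on (A1)–(A4) can improve on (5). The theorem does not conflict with any computation at finite truncation. It shows that the extrapolated values are not consequences of these conditions.

### C. Strategy

The construction has four steps.

1. Choose a manifestly positive absorptive part that generates the graviton pole from large impact parameters.
2. Build a crossing symmetric amplitude that has this absorptive part near the forward direction and at high energy.
3. Correct the imaginary part in the rest of the physical region with an approximation theorem.
4. Check unitarity uniformly in energy and spin.

Step 1 is modeled on the eikonal origin of the graviton pole discussed in [9,10]. Unitary amplitudes have been built from positive superpositions before, for example in [12,13], and we damp the one-loop term much as in [6]. Step 3 is what allows $\alpha$ to be small. A related effect, unbounded directions associated with a pseudo-physical cut, is discussed for unequal masses in [14].

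## III. Analyticity and the physical region

### A. Kinematics

Fix a small $\delta>0$. Let $\Omega_\delta\supset\Omega$ be the part of the cone $x^2+y^2+z^2=0$ on which $|\arg x|,|\arg y|,|\arg z|<\pi/2+\delta$. On the cone, $E$ vanishes only at multiples of $(1,e^{\pm2\pi i/3},e^{\mp2\pi i/3})$. Therefore $|E|^2\asymp\max(|s|,|t|,|u|)$ on $\Omega_\delta$.

The physical region lies inside the tube

$$\mathcal T=\{|\arg s|<\delta,\ \xi\in V_\delta\},\qquad V_\delta=\Big\{\Big|\arg\frac{\xi}{1-\xi}\Big|<\delta\Big\},$$

embedded in $\Omega_\delta$ by $x=-i\sqrt s$, $y=\sqrt{s\xi}$, $z=\sqrt{s(1-\xi)}$. We call a function on $\mathcal T$ *even* if it is invariant under $\xi\to1-\xi$. It is enough to estimate such a function on the *forward half* ${\rm Re}\,\xi\le\frac12$. On $\mathcal T$, ${\rm Im}\,g$ denotes the holomorphic function $[g(s,\xi)-\overline{g(\bar s,\bar\xi)}]/2i$.

We will use the exponents

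$$\beta=\gamma+\tfrac34,\qquad\beta'=\gamma+\tfrac54,\qquad\sigma=\beta+1,\qquad\gamma_*=\sigma+\nu-2,\tag{6}$$

where $\nu=\frac78$ for $d\le10$ and $\nu=\frac12$ for $d=11$. Thus $\gamma_*=\frac18,\frac58,\frac98,\frac{13}8,\frac74$ for $d=7,\dots,11$. We also define the weight

$$m(s)=|s|^{\gamma_*}(1+|s|)^{-\gamma_*-20}.\tag{7}$$

An auxiliary mass scale has been set to one here. Eventually the Planck mass will be much larger than this scale.

### B. Large spin

For an even holomorphic function of $\xi\in V_\delta$, write $g=O_b(X)$ if, on the forward half, $g$ is a polynomial in $\xi$ of degree less than $b$ with coefficients $O(X)$, plus a remainder $O(X|\xi|^b)$. The polynomial is absent for $b\le0$.

**Lemma 1.** *If $b>-n/2$ and $g=O_b(1)$, then*
$$|\langle g\rangle_\ell|\le C(1+\ell)^{-n-2b}.\tag{8}$$

*Proof.* Fix an integer $j>\max(b,n+2b)$. Bounded $\ell$ is trivial, so let $\ell\ge2j$. Cauchy's estimate gives $|g^{(j)}|\le C\omega^{b-j}$ on $(0,1)$. Integrate by parts $j$ times using

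$$\partial_\xi\big[\omega^{n/2}P^{(n+2)}_{\ell-1}\big]=\tfrac n2\,\omega^{n/2-1}P^{(n)}_\ell .$$

The boundary terms vanish because $b>-n/2$. The standard bound $|P^{(N)}_\ell|\le C(1+\ell\sqrt\omega)^{-(N-1)/2}$ [15] then gives

$$|\langle g\rangle_\ell|\le C\int_0^1d\xi\,\omega^{n/2-1+b}(1+\ell\sqrt\omega)^{-j}\le C\ell^{-n-2b}.\qquad\square$$

### C. Freedom in the physical region

The next lemma says that a function which vanishes fast enough at the edges of the physical region can be approximated there by maximally analytic, crossing symmetric functions. Its real and imaginary parts need not be related in any way.

**Lemma 2.** *Let $g$ be even and holomorphic on $\mathcal T$, and bounded by a constant times $m(s)|\omega|^{\beta'}$. For every $\eta>0$ there is a symmetric, real analytic function $R$, holomorphic in $\Omega$ and continuous on its closure, such that*
$$|R-g|\le\eta\,m(s)|\omega|^{\gamma+1}\qquad(s>0,\ \xi\in V_{\delta'}).\tag{9}$$
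*On the closure of $\Omega$, $R$ is bounded by a constant times $m(E^2)|xyz/E^3|$. The number $\delta'>0$ depends only on $\delta$.*

*Proof.* We use the symmetric variables $E$ and $\zeta=xyz/E^3$. On $\mathcal T$, with $v=\sqrt\omega$ and $k=\sqrt{1+2v}$,

$$E=\sqrt s\,(k-i),\qquad\zeta=\frac{-iv}{(k-i)^3}.\tag{10}$$

For physical angles $0\le v\le\frac12$, and $\arg\zeta=3\arctan(1/k)-\pi/2$. This decreases, with non-zero derivative, from $\pi/4$ to $3\arctan(1/\sqrt2)-\pi/2$. The last number is positive because $1/\sqrt2>\tan(\pi/6)$. Also $d\zeta/dv\ne0$ at $v=0$. So $\zeta(v)$ is univalent near $[0,\frac12]$, and it maps $(0,\frac12]$ into the upper half plane.

Write $\xi/(1-\xi)=e^{2\chi}$, so that $v=1/(2\cosh\chi)$. Then $V_\delta$ is a strip in $\chi$, and even holomorphic functions are holomorphic functions of $v$. For small $\delta'$, the closure of $V_{\delta'}$ is mapped by $\zeta$ onto a closed Jordan domain

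$$\mathcal K\subset\{{\rm Im}\,\zeta>0\}\cup\{0\}.$$

The union of $\mathcal K$ with its mirror image in the real axis has connected complement. By Mergelyan's theorem [16], any function that is continuous on this union and holomorphic inside it is a uniform limit of polynomials. Extending by reflection and symmetrizing, we conclude that:

> any function that is continuous on $\mathcal K$, holomorphic inside, and zero at $\zeta=0$ is a uniform limit of polynomials with *real* coefficients.

It remains to handle the energy dependence. Let $\mathcal M(E)=E^{2\gamma_*}(1+E)^{-2\gamma_*-40}$ and

$$\Phi(r,\zeta)=\frac{g}{\zeta^{d-6}\mathcal M(E)},\qquad r=\log s .$$

Since $|\zeta|^{d-6}\asymp|\omega|^{\gamma+1}$, we have $|\Phi|\le C|\zeta|^{1/2}$ for $|{\rm Im}\,r|<\delta$.

Let $\mathsf G_a$ be convolution in the first variable with a normalized Gaussian of width $a$. It maps bounded functions on $\mathbb R$ continuously to entire functions that are bounded in each horizontal strip. If a function is bounded and holomorphic in a strip, its convolutions converge to it uniformly in narrower strips as $a\to0$.

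First choose $a$ so that $|\mathsf G_a\Phi-\Phi|<\eta$ for real $r$. Set

$$\Psi(\lambda,\zeta)=(\mathsf G_a\Phi)\big(\lambda-2\log(k-i),\zeta\big),$$

so that $\lambda=2\log E$ corresponds to $r=\log s$. This function is entire in $\lambda$ and is $O(|\zeta|^{1/2})$ in each strip. Next choose $a'$ so that $|\mathsf G_{a'}\Psi-\Psi|<\eta$ for $|{\rm Im}\,\lambda|\le\pi$.

The functions $\Psi(\lambda,\cdot)$ with $\lambda$ real are uniformly bounded, holomorphic near $\mathcal K\setminus\{0\}$, and uniformly small near $0$. They are therefore equicontinuous on $\mathcal K$. By the Arzelà–Ascoli theorem there are finitely many real polynomials $Q_j$, and a Borel partition $\mathbb R=\bigcup_jI_j$, such that $\Psi(\lambda,\cdot)$ is as close as we wish to $Q_j$ for $\lambda\in I_j$.

With $\varphi_j=\mathsf G_{a'}1_{I_j}$, we can thus make $\sum_j\varphi_j(\lambda)Q_j(\zeta)$ differ from $\mathsf G_{a'}\Psi$ by less than $\eta$ for $|{\rm Im}\,\lambda|\le\pi$. Define

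$$R=\zeta^{d-6}\mathcal M(E)\sum_j\varphi_j(2\log E)\,Q_j(\zeta).$$

This obeys (9) after rescaling $\eta$. Its other properties hold because ${\rm Re}\,E>0$ and $\zeta$ is bounded in $\Omega$. $\square$

### D. The one-loop term

We have $L=c_d[I(s,t)+I(t,u)+I(u,s)]$ with $c_d>0$ [8]. The Feynman parameter integral for the box gives

$$I(s,t)=\int\frac{dv}{2\pi i}\,(-s)^{\gamma-v}(-t)^v\,\frac{\Gamma(-v)\Gamma(v-\gamma)\Gamma(1+v)^2\Gamma(1+\gamma-v)^2}{\Gamma(4+2\gamma)} .\tag{11}$$

In even $d$ one takes the finite part in $\gamma$, which is an average over a small circle in that variable. For $d=10$ the pole is proportional to $s+t+u$ and drops out. For $d=8$ one gets $-c\log E^2$, with $c>0$, plus a homogeneous function of degree zero. We set the scale of this logarithm to one until Sec. IV E.

The gamma functions decay as $e^{-3\pi|{\rm Im}\,v|}$ up to powers, so $L$ is holomorphic in $\Omega_\delta$. Moving the contour to ${\rm Re}\,v=\beta$ crosses only the poles at integers $0\le v<\beta$, because the next singularities start at $\gamma+1$. It follows that $L$ is continuous up to the boundary of $\Omega$ away from the origin, and that

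$$|L|\le C(|E|^4+|E|^{-2}),\qquad L=O_\beta(s^2+s^{-1})\quad\text{for }s>0.\tag{12}$$

## IV. Amplitudes with small $\alpha$

Fix $K=30$. The construction has two parameters, $0<\kappa\le\epsilon\le\epsilon_0$. The constants $c$, $C$ and those implied by $O(\cdot)$ do not depend on them.

Cauchy integrals are continued to $\Omega_\delta$ by rotating the contour through the angle $3\delta$ away from the pole. On the rotated contour $|s'-s|\ge c(|s'|+|s|)$, so no principal values have to be estimated.

### A. Building blocks

Let $h(q)=e^{-q-1/q}$ and define

$$\phi(t)\propto\int_0^\infty\frac{dq\,h(q)}{(q-t)^{3K}},\qquad\theta(t)=\Big[1-\Big(\frac y{1+y}\Big)^{2K}\Big]^{4K},\qquad\Theta=\theta(s)\theta(t)\theta(u).\tag{13}$$

We normalize $\phi$ by $\int_0^\infty\phi(-q)\,dq=1$, which gives

$$\int_0^\infty\frac{d\mu}{\mu^2}\,\phi(t/\mu)=-\frac1t .$$

On $\Omega_\delta$ we have $|\phi|\le C(1+|t|)^{-3K}$, and $\phi$ has an asymptotic Taylor series $\sum\phi_jt^j$ with $\phi_j>0$. Also $\theta=1+O(|t|^K)$ and $|\theta|\le C(1+|t|)^{-2K}$.

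For $0<\mu<1$ define a probability density on $s'>0$,

$$p_\mu(s')=N_\mu\,\frac{\epsilon\mu^\sigma}{(1+\epsilon\mu^\sigma s')^{5/2}}\Big(\frac{s'}{1+s'}\Big)^{\nu}e^{-\mu/s'},\qquad N_\mu\asymp1.\tag{14}$$

It describes absorption at impact parameter $\mu^{-1/2}$, spread over energies up to $s'\sim1/(\epsilon\mu^\sigma)$. The absorptive part is

$$a(s',t)=a^+(s',t)+\kappa c_*h(s')\theta(t),$$
$$a^+(s',t)=\kappa\int_0^1\frac{d\mu}{\mu^2}\,w(\mu)\,\frac{\pi p_\mu(s')}{2s'}\Big(1+\frac t{s'}\Big)^K\phi(t/\mu),\tag{15}$$

where the weight $w$ and the constant $c_*$ are still to be chosen. From it we form

$$F_t=\frac1\pi\int_0^\infty ds'\,a(s',t)\Big(\frac1{s'-s}+\frac1{s'-u}\Big),\qquad W(t)=\frac1\pi\int_0^\infty ds'\,(2s'+t)\,a(s',t).\tag{16}$$

The functions $F_s$ and $F_u$ are obtained by permutation. We will use repeatedly that the factor $e^{-\mu/s'}$ allows powers of $t/s'$ to be bounded by powers of $t/\mu$.

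### B. The graviton pole

**Lemma 3.** *For small $\epsilon_0$ one can choose $\frac12\le w\le\frac32$ and $0\le c_*\le C\epsilon$ so that, on $\Omega_\delta$,*
$$|F_t|\le C\kappa\epsilon(1+|t|)^{-K},\qquad F_t=g_0+O(\kappa\epsilon|E|^{2\gamma_*}),\qquad g_0\asymp\kappa\epsilon,\tag{17}$$
$$|W|\le\frac{C\kappa}{|t|(1+|t|)^{K}},\qquad U(t):=W(t)+\frac\kappa t=O\big(\kappa\min(1,|t|^{\beta'})\big).\tag{18}$$

*Proof.* Suppose $\psi_\mu(X)$ is bounded and has a Taylor expansion at $X=0$, with bounds uniform in $\mu$. Here $X$ may stand for several variables. For non-integer $b>0$,

$$\int_0^1\frac{d\mu}{\mu}\,\mu^b\,\psi_\mu(X/\mu)=(\text{polynomial of degree}<b)+O(|X|^b).\tag{19}$$

Indeed, after subtracting the Taylor terms of degree less than $b$, the function $\psi_\mu(X)$ is bounded by $C\min(|X|^{\lfloor b\rfloor},|X|^{\lfloor b\rfloor+1})$.

*The function $F_t$.* Substitute $s'=\mu q$ and use $|p_\mu(\mu q)|\le C\epsilon\mu^{\sigma+\nu}|q|^\nu e^{-1/(2|q|)}$. The $q$ integral converges because $\nu<1$. The contribution of $a^+$ to $F_t$ is then $\kappa\epsilon$ times an integral of the form (19), with $b=\gamma_*$, $X=(s,t)$ and $|\psi_\mu|\le C(1+|t|/\mu)^{-2K}$. The $c_*$ term decays in $t$ and has a Taylor expansion beyond this order.

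This proves (17), with $g_0=\frac2\pi\int a(s',0)\,ds'/s'$, except for a linear term $g_1t$ when $\gamma_*>1$. Its coefficient is

$$g_1=\frac1\pi\int_0^\infty ds'\Big[\frac{2\,\partial_ta}{s'}-\frac a{s'^2}\Big]_{t=0}.\tag{20}$$

For $w>0$ the contribution of $a^+$ to $g_1$ is positive, since $\partial_ta^+\ge Ka^+/s'$ at $t=0$. It is also $O(\kappa\epsilon)$. The $c_*$ term contributes a fixed negative multiple of $\kappa c_*$. So for $d\ge9$ the condition $g_1=0$ determines $c_*$ as a linear functional of $w$, positive and $O(\epsilon)$. For $d\le8$ we take $c_*=0$.

*The function $W$.* The contribution of $a^+$ is

$$\kappa\int_0^1\frac{d\mu}{\mu^2}\,w\,\phi(t/\mu)\Big[1+\sum_{j=1}^{K+1}q_j(\mu)\,(t/\mu)^j\Big],$$

where $q_j$ is a constant times $\mu^j\int p_\mu\,s'^{-j}ds'$. From (14),

$$|q_j|\le C\epsilon\mu^{\sigma+1}\big(1+|\log\epsilon\mu^\sigma|\big)\le C\epsilon^{1/2}\mu^{\sigma+1/2}.$$

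The first bound in (18) follows. Now extend $w$ by zero to $\mu>1$, and suppose that $w=1$ near $\mu=0$. Apply (19) with $b=\beta'$ to the $q_j$ terms. With $\tau=1/\mu$ we obtain

$$U=\kappa\sum_{j<\beta'}U_jt^j+O(\kappa|t|^{\beta'}),\qquad U_j=\phi_j\int_0^\infty d\tau\,(w-1)\tau^j+O(\epsilon^{1/2}).$$

The last term includes the contribution of $c_*$ and is linear in $w$.

Take $w-1$ to be a polynomial in $\tau$ of degree less than $\beta'$ on $[\tau_0,2\tau_0]$, and zero elsewhere on $\tau>1$. At $\epsilon=0$ the equations $U_j=0$ read

$$\int_{\tau_0}^{2\tau_0}d\tau\,(w-1)\tau^j=\frac1{j+1}.$$

This is an invertible Gram system, and its solution has $w-1=O(1/\tau_0)$. Fix $\tau_0$ so that $|w-1|\le\frac14$ on $\tau>1$. For small $\epsilon$ the perturbed linear system then has a solution with $|w-1|\le\frac12$. $\square$

The combination that controls the Regge limit is

$$G_t=F_t-\frac{W(t)}{su}=-\frac1{\pi su}\int_0^\infty ds'\,a(s',t)\,\frac{(2s'+t)\,s'(s'+t)}{(s'-s)(s'-u)} .\tag{21}$$

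In the forward half of $\mathcal T$ a single rotated contour avoids both poles. For $X>0$ we have

$$\int_0^\infty dq\,(1+q)^{-5/2}\frac{q^2}{(q+X)^2}\le C(1+X)^{-3/2}.$$

Applying this with $X=\epsilon\mu^\sigma|s|$ gives, for $|s|\ge1$,

$$|G_t|\le\frac{C\kappa}{|s|^2}\int_0^1\frac{d\mu}{\mu^2}\,\frac{(1+|t|/\mu)^{-K}}{(1+\epsilon\mu^\sigma|s|)^{3/2}}\le\frac{C\kappa}{|s|^2\,|t|\,(1+|t|)^{K-1}} .\tag{22}$$

The $c_*$ term is $O(\kappa|s|^{-4}(1+|t|)^{-K})$ and is covered by this bound. The same estimate holds at fixed $t<0$ and large complex $s$.

### C. Crossing

On the cone $E^2=2(xy+yz+zx)$. Hence the three functions

$$X_s=2yz/E^2,\qquad X_t=2xz/E^2,\qquad X_u=2xy/E^2$$

add up to one. Expand $(X_s+X_t+X_u)^{6K}$ and assign each monomial to the variable with the largest exponent, sharing it equally in case of a tie. This gives functions $\Pi_s,\Pi_t,\Pi_u$, permuted by crossing, with

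$$\Pi_s+\Pi_t+\Pi_u=1,\qquad|\Pi_t|\le C\,|su/E^4|^K.\tag{23}$$

In the forward half of $\mathcal T$, both $\Pi_s$ and $\Pi_u$ are $O(|\xi|^K)$. Define the symmetric amplitude

$$A_1=A_{\rm tree}+\sum_{\rm cyc}\Pi_t\Big[F_t-(1-\Theta)\frac{U(t)}{su}\Big]=\sum_{\rm cyc}\Pi_t\Big[G_t+\Theta\,\frac{U(t)}{su}\Big].\tag{24}$$

We claim that, in the forward half of $\mathcal T$,

$$A_1=O\big(\kappa\,m(s)|\xi|^{\beta'}\big)+\begin{cases}A_{\rm tree}+F_t,&|s|\le1,\\ G_t,&|s|\ge1.\end{cases}\tag{25}$$

For $|s|\le1$ use the first form of (24).

- The terms $\Pi_s(F_s-F_t)$ and $\Pi_u(F_u-F_t)$ are $O(\kappa|s|^{\gamma_*}|\xi|^K)$ by (17).
- The terms containing $U$ are $O(\kappa|s|^{K-2}|\xi|^{\beta'})$, by (18), (23) and $1-\Theta=O(|s|^K)$.

For $|s|\ge1$ use the second form.

- The terms $\Pi_sG_s$ and $\Pi_uG_u$ are $O(\kappa|s|^{-K}|\xi|^{K-1})$ by (17) and (18).
- The term $(1-\Pi_t)G_t$ is $O(\kappa|s|^{\beta'-K}|\xi|^{\beta'})$. This follows from (22) on writing $|\xi|^K=|\xi|^{\beta'}|t/s|^{K-\beta'}$.
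- The terms containing $\Theta$ are $O(\kappa|s|^{\beta'-2K}|\xi|^{\beta'})$.

Since $\beta'<3$, this proves (25). The estimate for $|s|\ge1$ also holds at fixed $t<0$ and large complex $s$.

Both expressions in the brace in (25) have imaginary part $a(s,t)$. We now compare ${\rm Im}\,A_1$ with an even function that will turn out to have positive partial waves:

$$\Sigma=a^+(s,t)+a^+(s,u)+\kappa c_*h(s),\qquad\mathcal E={\rm Im}\,A_1-\Sigma .\tag{26}$$

The term $a^+(s,u)$ contains the factor $(1+u/s)^K=\xi^K$, and by (14) and (15) it is $O(\kappa\,m(s)|\xi|^K)$. So is $\kappa c_*h(s)(\theta(t)-1)$. Therefore

$$|\mathcal E|\le C\kappa\,m(s)|\omega|^{\beta'}\quad\text{on }\mathcal T .$$

Apply Lemma 2 to $g=-i\mathcal E$ with $\eta=\kappa^2$, and call the result $R$. Our amplitude is

$$A=A_1+\kappa^2L\Theta+R .\tag{27}$$

Property (A1) follows from (12), (17), (18), (23) and Lemma 2. Near the origin,

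$$B=g_0+\kappa^2L+O(|E|^{2\gamma_*}),$$

which is (A2). At fixed $t<0$, (22) and (25) give $A=O(|s|^{-7/2})$, locally uniformly in $t$. At $t=0$ we have $B=F_t+\kappa^2L\Theta$, which tends to zero by dominated convergence. This gives (A3).

### D. Unitarity

For $s>0$ define

$$\mu_0=\min\Big\{1,\ (\epsilon s)^{-1/\sigma},\ \frac s{(1+\ell)^2}\Big\},\qquad r_\ell(s)=s^2\min(1,s)^\nu\,\mu_0^{\,n/2+\beta}.\tag{28}$$

For $s\le1$ this is $r_\ell=s^{n/2+3+\gamma_*}(1+\ell)^{-n-2\beta}$. For $s\ge1$ we have $\mu_0\ge s^{-1}(1+\ell)^{-2}$, and so $r_\ell\ge s^{-n}(1+\ell)^{-n-2\beta}$. Lemma 1 therefore gives

$$g=O_\beta(m(s))\quad\Longrightarrow\quad|f_\ell[g]|\le C\,r_\ell(s).\tag{29}$$

*The positive part.* Every power of the cosine $1-2\xi$ has non-negative Gegenbauer coefficients. The function $\phi(-\xi/q)$ is a positive superposition of exponentials $e^{-\tau\xi}$. Both $e^{-\tau\xi}$ and $(1-\xi)^K$ have non-negative Taylor coefficients in the cosine. Hence

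$$\big\langle(1-\xi)^K\phi(-\xi/q)\big\rangle_\ell\ge0\qquad\text{for all }q>0 .$$

Moreover $P_\ell(1-2\xi)\ge1-C(1+\ell)^2\xi$. For $q\le1$ the same quantity is therefore at least $cq^{n/2}-C(1+\ell)^2q^{n/2+1}$. For a small constant $c_0$ this exceeds $c\,q^{n/2}/2$ whenever $q\le c_0/(1+\ell)^2$.

Set $q=\mu/s$ and keep only $\mu\le c_0\mu_0$ in (15). In that range $p_\mu(s)\ge c\,\epsilon\mu^\sigma\min(1,s)^\nu$. For even $\ell$ the first two terms of $\Sigma$ contribute equally, and the third is non-negative. We find

$$f_\ell[\Sigma]\ge c\,\kappa\epsilon\,s^2\min(1,s)^\nu\int_0^{c_0\mu_0}d\mu\,\mu^{\sigma-2+n/2}\ge c\,\kappa\epsilon\,r_\ell(s).\tag{30}$$

*The remaining imaginary parts.* In the physical region

$${\rm Im}\,A=\Sigma+\kappa^2\,{\rm Im}(L\Theta)+{\rm Im}(R+i\mathcal E).$$

By (9) and (29), the last term contributes at most $C\kappa^2r_\ell$.

For the loop term, note that $\theta(u)$ is holomorphic in the disk $|\xi|<\frac34$ and that $\theta(t)-1=O(\min(1,|s\xi|^K))$. Together with (12), this shows that $L(\Theta-1)=O_\beta(m)$ for $s\le1$, and that $L\Theta=O_\beta(m)$ for $s\ge1$. Using (4), we obtain

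$$2\,{\rm Im}f_\ell[A]\ge(c\kappa\epsilon-C\kappa^2)\,r_\ell+\begin{cases}f_\ell[A_{\rm tree}]^2,&s\le1,\\0,&s\ge1.\end{cases}$$

*The modulus for $s\le1$.* Here $A_{\rm tree}=O_{-1}(\kappa/s^3)$ and $B=O_0(\kappa/s)$. By Lemma 1,

$$|f_\ell[A]|^2-f_\ell[A_{\rm tree}]^2\le C\kappa^2s^{n+2}(1+\ell)^{2-2n}\le C\kappa^2r_\ell .$$

The last step uses $n+2\beta=2n-\frac92$ and $n/2+3+\gamma_*<n+1$.

*The modulus for $s\ge1$.* Here $A=G_t+O(\kappa m)$ on the forward half. The second bound in (22) and Lemma 1 with $b=-1$ give

$$|f_\ell[A]|\le C\kappa s\,\Big[\frac{s}{(1+\ell)^2}\Big]^{n/2-1}.$$

The first bound in (22) and $|P_\ell|\le1$ give

$$|f_\ell[A]|\le C\kappa s\int_0^1\frac{d\mu}{\mu}\,\frac{\mu^{n/2-1}}{(1+\epsilon\mu^\sigma s)^{3/2}}+C\kappa s^{n/2-17}\le C\kappa s\min\{1,(\epsilon s)^{-1/\sigma}\}^{n/2-1},$$

because $n/2-1<3\sigma/2$. Combining the two estimates and using $n/2+\beta=n-\frac94$,

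$$|f_\ell[A]|^2\le C\kappa^2s^2\mu_0^{\,n-2}\le C\kappa^2r_\ell .$$

Altogether, for every $s>0$ and every even $\ell$,

$$2\,{\rm Im}f_\ell[A]-|f_\ell[A]|^2\ge\kappa\,(c\epsilon-C\kappa)\,r_\ell(s).\tag{31}$$

There is thus a constant $\Lambda$, depending only on $d$, such that **$A$ is admissible whenever $\Lambda\kappa\le\epsilon\le\epsilon_0$.**

### E. The range of $\alpha$

At fixed $\kappa$ the admissible amplitudes form a convex set. The rescaling $A\to\lambda^{n/2+3}A(\lambda s,\lambda t,\lambda u)$ changes $\kappa$ but preserves admissibility and $\alpha$. So the allowed values of $\alpha$ form an interval that does not depend on $\kappa$.

For $d\ne8$ our amplitudes have

$$\alpha=\frac{g_0}{\kappa\ell_P^6}\asymp\epsilon\,\kappa^{-6/n}.\tag{32}$$

Taking $\epsilon=\epsilon_0$ and $\kappa\to0$ gives $\alpha\to+\infty$. Taking $\epsilon=\Lambda\kappa$ instead gives $\alpha\asymp\kappa^{(d-8)/(d-2)}$, which tends to zero for $d\ge9$. Together with (5), this proves the theorem for $d=9,10,11$.

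For $d=8$ we restore the scale $\ell_P$ in the logarithm. This gives

$$\kappa\alpha\ell_P^6=g_0+c\kappa^2\log\ell_P^2,\qquad c>0,\qquad\ell_P^6\propto\kappa .$$

As $\kappa\to0$, we get $\alpha\to+\infty$ for $\epsilon=\epsilon_0$ and $\alpha\to-\infty$ for $\epsilon=\Lambda\kappa$.

### F. Seven dimensions

For $d=7$ it remains to make $\alpha$ large and negative. We do so by weakening the tree amplitude at a low energy $s_0<1$. Let

$$\Delta=-\kappa s^{-3}h(s/s_0)\,\omega .$$

Since $A_{\rm tree}=\kappa/(s^3\omega)$, we have $-A_{\rm tree}<\Delta<0$. Only $\ell=0,2$ occur in $\Delta$. Hence there is a unique $Y=Y_0(s)+Y_1(s)\,\omega$ with

$$2f_\ell[Y]=f_\ell[A_{\rm tree}+\Delta]^2-f_\ell[A_{\rm tree}]^2\qquad\text{for all even }\ell .$$

Parseval's identity gives

$$Y_0=\mathcal Ns^{n/2+3}\big\langle A_{\rm tree}\Delta+\tfrac12\Delta^2\big\rangle_0<0 .$$

Each $Y_i$ is $\kappa^2s^{-1/2}$ times a fixed linear combination of $h(s/s_0)$ and $h(s/s_0)^2$.

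We make three changes to the construction.

1. Add $Y_0(s')\theta(t)$ to $a$.
2. Define $\mathcal E={\rm Im}\,A_1-\Sigma-Y_0$.
3. Apply Lemma 2 to $-i\mathcal E+\Delta+iY_1\omega$. This is allowed because $\beta'=\frac34<1$.

The new term in $a$ has the same form as the $c_*$ term, and its size is $\kappa^2$ times an $s_0$-dependent constant. For $\kappa$ small enough, depending on $s_0$, we can again solve for $w$. The upper bounds in (17) hold with $\kappa$ in place of $\kappa\epsilon$, which is all that was used. The estimates (18), (22), (25) and (30) hold as before. All these constants are independent of $s_0$.

In the physical region, ${\rm Im}\,A$ gains $Y$ and ${\rm Re}\,A$ gains $\Delta$. For $s\le1$ the argument of Sec. IV D applies with $A_{\rm tree}+\Delta$ in place of $A_{\rm tree}$. For $s\ge1$ the terms $\Delta=O(\kappa e^{-s})$ and $Y=O(\kappa^2e^{-s})$ are absorbed in the errors, uniformly in $s_0$. So (31) still holds, with $\Lambda$ independent of $s_0$.

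For $\epsilon=\Lambda\kappa$,

$$g_0=\frac2\pi\int_0^\infty\frac{ds}s\,a(s,0)\le\kappa^2\big(C\Lambda-c\,s_0^{-1/2}\big).$$

Fix $s_0$ so that the right-hand side is negative. Then $\alpha\le-c\kappa^{-1/5}\to-\infty$ as $\kappa\to0$. This completes the proof of the theorem. $\square$

## V. A dual bound

The function $R$ is controlled in the physical region, but nothing prevents it from being very large elsewhere. We now show that small $\alpha$ always requires a substantial contribution from unphysical kinematics. Let $d\ge9$ and $g_0=\kappa\alpha\ell_P^6$.

At fixed $t<0$, (A3) gives $(2s+t)B\sim2\kappa/(ts)$ at large $|s|$. Integrating around the upper half $s$-plane and using crossing yields the superconvergence relation

$$\frac{\kappa}{-t}=J(t)+\frac1\pi\int_{-t}^\infty ds\,(2s+t)\,{\rm Im}A,\qquad J(t)=\frac1\pi\int_{-t/2}^{-t}ds\,(2s+t)\,{\rm Im}B .\tag{33}$$

The term $J$ comes from scattering angles that are not real, where (3) says nothing.

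Following [9,11], we average over $t$. Fix a smooth $\psi\ge0$ with support in $(1,2)$ and unit integral, and write $[g]_M=\int dq\,\psi(q)\,g(-M^2q)$.

**Proposition.** *Let $A$ be admissible. If $[J]_M\le\frac12[\kappa/(-t)]_M$ for some $M\le1/\ell_P$, then*
$$\alpha\ge c\,(M\ell_P)^{2d-10},$$
*where $c>0$ depends only on $d$ and $\psi$.*

*Proof.* Split the physical integral in (33) at some $S\ge4M^2$. Below $S$, use $|{\rm Im}A(s,t)|\le{\rm Im}A(s,0)$ together with (5). This part is at most $g_0S^2$.

Above $S$ we use the smeared Regge bound of [9] in the following form. Write

$$[(2s+t)\,{\rm Im}A]_M=\int_0^1 d\xi\,\omega^{n/2-1}\chi(\xi)\,{\rm Im}A .$$

Here $\chi$ is a smooth bump of height $O(s\,(s/M^2)^{n/2})$, located at $\xi\asymp M^2/s$. Integrating by parts as in Lemma 1 gives $|\langle\chi\rangle_\ell|\le C_js\,(1+\ell M/\sqrt s)^{-j}$ for every $j$. Parseval's identity, together with $|f_\ell|\le2$ and $\langle P_\ell\rangle_\ell\asymp(1+\ell)^{1-n}$, then gives

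$$\big|[(2s+t)\,{\rm Im}A]_M\big|\le CM^{-n}s^{-2}.$$

By the hypothesis, (33) therefore implies

$$\frac\kappa{4M^2}\le g_0S^2+\frac{C}{M^nS}.\tag{34}$$

Choose $S=C'M^{2-n}/\kappa$, with $C'$ large enough that $S\ge4M^2$ and the last term is at most $\kappa/(8M^2)$. Then $g_0\ge c\,\kappa^3M^{2n-6}$. $\square$

Equivalently, when $\alpha$ is small, the unphysical cut must supply more than half of the graviton pole at every scale $C\alpha^{1/(2d-10)}\le M\ell_P\le1$.

## VI. Future directions

We do not claim that the amplitudes (27) come from a quantum theory of gravity. They reproduce supergravity through one loop, but beyond that order they are more inelastic, and their behavior at unphysical angles is uncontrolled. The closeness of the numerical minima to string theory may therefore reflect an assumption that the truncated ansatz makes implicitly. Several questions remain open.

- Can a condition such as the one on $J$ be derived from elastic unitarity for the double spectral function, or from multi-particle amplitudes?
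- With such a condition imposed, what is the optimal bound on $\alpha$, and does string theory lie near it? We have not tried to optimize the constant in the proposition.
- How large must a numerical ansatz be before it detects the amplitudes found here? Lemma 2 is not quantitative, and we have not analyzed the order of limits used in the extrapolations.
- What happens in $d=5,6$? There the forward cross section diverges and our construction does not apply.

## VII. Conclusion

Maximal analyticity, crossing, Regge boundedness and partial wave unitarity allow every positive $\mathcal R^4$ coefficient in nine, ten and eleven dimensions, and every real one in seven and eight. This closes the gap between the primal and dual results for $d\ge9$, in favor of the dual bound. Any stronger bound needs input beyond these conditions, and control of the unphysical part of the fixed-$t$ cut is one input that suffices.
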